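\documentclass[11pt,a4paper]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}

\title{Zeros of random orthogonal polynomials via Cauchy's estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $H_n=\sum_{j=0}^n\xi_jq_j$, where the $q_j$ are the orthonormal polynomials of a Bernstein--Markov measure on a regular compact set $K\subset\C$ and the $\xi_j$ are non-degenerate i.i.d.\ complex random variables. Bloom and Dauvergne proved that if $\Prob(|\xi_0|>e^t)=o(1/t)$, then the zeros of $H_n$ equidistribute in probability with respect to the equilibrium measure of $K$. We give a short proof that needs no Littlewood--Offord type inequality and no Bergman kernel asymptotics. It bounds the maximum of $H_n$ on discs from below, using only that the Taylor coefficients of $H_n$ depend on the $\xi_j$ in a triangular way. The same proof gives almost sure convergence when $\E\log(1+|\xi_0|)<\infty$.

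We also apply the method to polynomials $\sum_{k=0}^n\xi_kf_{n,k}z^k$ and to several variables, recovering the other convergence theorems of Bloom and Dauvergne in stronger forms.
\end{abstract}

\section{Introduction}

The subject of this paper is the limiting distribution of the complex zeros of a random sum of orthogonal polynomials. Our aim is a short proof of the main theorem of Bloom and Dauvergne \cite{BD}.

\medskip

The model case is the \emph{Kac ensemble} $\sum_{j=0}^n\xi_jz^j$. Here and throughout, the $\xi_j$ are i.i.d.\ complex random variables which are \emph{non-degenerate}, meaning not almost surely constant. The study of its complex zeros goes back to Hammersley \cite{Ha}. Ibragimov and Zaporozhets \cite{IZ} proved that the zeros equidistribute on the unit circle almost surely exactly when
\begin{equation}\label{E:moment}
\E\log(1+|\xi_0|)<\infty .
\end{equation}

Shiffman and Zelditch \cite{SZ} replaced the monomials by orthonormal polynomials $q_j$ on a compact set $K$, and considered
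\begin{equation}\label{E:Hn}
H_n(z)=\sum_{j=0}^n\xi_jq_j(z).
\end{equation}
For Gaussian coefficients and suitable $K$ they identified the limit as the equilibrium measure $\mu_K$. Bloom and Dauvergne \cite[Theorem 5.3]{BD} proved convergence in probability to $\mu_K$ for every regular $K$ and every Bernstein--Markov measure, assuming only that
\begin{equation}\label{E:tail}
\Prob(|\xi_0|>e^t)=o(1/t)\qquad\text{as } t\to\infty .
\end{equation}
Dauvergne \cite{D} then obtained almost sure convergence under \eqref{E:moment}, for a wider class of bases. Weighted and multivariable ensembles are treated in \cite{BBL,BDL}.

\medskip

The hard step in these papers is a lower bound for $|H_n(z)|$ at a fixed point $z$. In \cite{BD} one starts from the asymptotics of $\sum_{j\le n}|q_j(z)|^2$, shows by a counting argument that many of the values $q_j(z)$ are large, applies the Kolmogorov--Rogozin inequality, and diagonalizes over a dense set of points. The same inequality underlies \cite{BDL}. The proof in \cite{D} uses Cartan's estimate and the inverse Littlewood--Offord theorem of Nguyen and Vu \cite{NV}.

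\medskip

In Theorem \ref{T:main} we prove the theorem of Bloom and Dauvergne, together with its almost sure version, without any of these steps. For subharmonic functions, lower bounds on maxima over discs serve as well as lower bounds at points, and they are much easier to obtain. If $\gamma_j$ is the leading coefficient of $q_j$, then the $j$th Taylor coefficient of $H_n$ about any centre is
$$
\gamma_j\xi_j+(\text{a linear combination of }\xi_{j+1},\dots,\xi_n).
$$
Revealing the $\xi_j$ from the top down shows that $m$ of these coefficients are all small only with probability exponentially small in $m$. Cauchy's estimates turn this into a lower bound on every disc. The lowest coefficients control the limit on the polynomial hull of $K$, and the highest control it outside. Beyond basic complex analysis and probability, the proof uses only the textbook facts listed in Section \ref{S:prelim}.

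\medskip

The rest of the paper is not needed for Theorem \ref{T:main}. Theorem \ref{T:sharp} gives a short proof of the result of \cite{BD} that \eqref{E:tail} is necessary for the Kac ensemble. Theorem \ref{T:array} concerns polynomials $\sum_k\xi_kf_{n,k}z^k$, studied by Kabluchko and Zaporozhets \cite{KZ}. It contains the almost sure convergence theorem of \cite{BD} for these, with a weaker hypothesis on the $f_{n,k}$ and without the Nguyen--Vu theorem. Theorem \ref{T:multi} contains the multivariable theorem of \cite{BD}, and adds almost sure convergence in every dimension.

\bigskip

\noindent\textbf{Related work.}\qquad The passage through $\frac1n\log|H_n|$, the upper bound and the use of subsequences are as in \cite{BD}. Criteria for equidistribution in terms of supremum norms are due to Blatt, Saff and Simkani \cite{BSS}, Grothmann \cite{G} and Bloom \cite{Bl}; Theorem \ref{T:criterion} is a variant of these, which we prove in full. The closest earlier argument is that of Pritsker and Ramachandran \cite{PR} for Jordan domains with analytic boundary. Outside the domain they combine Cauchy-type estimates with the observation, adapted from Fern\'andez, that the last few $\xi_j$ are not all small. Inside they use convergence of the series $\sum\xi_jq_j$, which is not available for general $K$. Coefficients of nearly top degree are also central in \cite{D}. The conditioning in Lemma \ref{L:cond} is the argument behind Odlyzko's lemma \cite{O}. What we add is its application to the \emph{lowest} Taylor coefficients about an arbitrary centre, which removes the need for a small ball inequality.

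\section{Preliminaries}\label{S:prelim}

We write $\mathcal P_n$ for the polynomials of degree at most $n$, $\|\cdot\|_E$ for the supremum norm on $E$, and $B(a,r)$ for the closed disc (or ball) with centre $a$ and radius $r>0$. A disc is \emph{rational} if $r$ and the coordinates of $a$ are rational.

The Green function of a compact set $K\subset\C$ is
\begin{equation}\label{E:VK}
V_K(z)=\sup\Big\{\frac{1}{\deg p}\log|p(z)| \;:\; p\text{ a non-constant polynomial},\ \|p\|_K\le1\Big\}.
\end{equation}
We always assume that $K$ is \emph{regular}, that is, $V_K$ is finite and continuous. Since $V_K\ge0$, the definition gives
\begin{equation}\label{E:BW}
|p(z)|\le\|p\|_K\,e^{nV_K(z)}\qquad (p\in\mathcal P_n,\ z\in\C).
\end{equation}
Let $\tilde K$ be the polynomial hull of $K$, so that $\C\setminus\tilde K$ is the unbounded component of $\C\setminus K$. Let $c(K)>0$ be the logarithmic capacity. We use two classical facts (see \cite[Chapters 3--5]{R}).
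\begin{enumerate}[label=(\alph*)]
\item $V_K$ vanishes on $\tilde K$, is harmonic on $\C\setminus\tilde K$, and equals $\log(|z|/c(K))+o(1)$ as $z\to\infty$. The equilibrium measure of $K$ is the probability measure $\mu_K=\frac1{2\pi}\Delta V_K$.
\item There are monic polynomials $T_j$ of degree $j$ with $\|T_j\|_K^{1/j}\to c(K)$.
\end{enumerate}
We also use the standard compactness theorem for subharmonic functions, whose last assertion is Hartogs' lemma. Only $d=1$ is needed before Section \ref{S:multi}.

\begin{theorem}[{\cite[Theorem 4.1.9]{H}}]\label{T:compact}
Let $u_n$ be subharmonic functions on $\C^d$ which are locally uniformly bounded above and do not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{loc}$ to a subharmonic function $u$. Along this subsequence, $\limsup_n\sup_Bu_n\le\sup_Bu$ for every compact set $B$.
\end{theorem}

Note that if $u_n\le V+o(1)$ locally uniformly for a continuous function $V$, then $u\le V$ almost everywhere, and hence everywhere by the submean inequality.

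\section{Construction of random polynomials}\label{S:construct}

Let $\tau$ be a finite measure on $K$ with the \emph{Bernstein--Markov property}: for each $\epsilon>0$ there is an $M$ such that
\begin{equation}\label{E:BM}
\|p\|_K\le Me^{\epsilon n}\|p\|_{L^2(\tau)}\qquad(n\ge0,\ p\in\mathcal P_n).
\end{equation}
Let $q_j(z)=\gamma_jz^j+\cdots$, with $\gamma_j>0$, be the orthonormal polynomials in $L^2(\tau)$, and define $H_n$ by \eqref{E:Hn}. By orthogonality, $1/\gamma_j=\langle T_j,q_j\rangle\le\tau(K)^{1/2}\|T_j\|_K$. So by (b), for each $s>c(K)$ there is a $b>0$ with
\begin{equation}\label{E:gamma}
\gamma_j\ge b\,s^{-j}\qquad\text{for all } j\ge0 .
\end{equation}

The tail of $\xi_0$ enters only through the following upper bound.

\begin{lemma}\label{L:upper}
Let $X_n=\frac1n\log^+\max_{j\le n}|\xi_j|$. Then $\frac1n\log\|H_n\|_K\le X_n+o(1)$, with a deterministic error term. Moreover $X_n\to0$ in probability under \eqref{E:tail}, and almost surely under \eqref{E:moment}.
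\end{lemma}

\begin{proof}
The first claim follows from \eqref{E:BM}, since $\|H_n\|_{L^2(\tau)}\le\sqrt{n+1}\,e^{nX_n}$. Fix $\epsilon>0$. Under \eqref{E:tail},
$$
\Prob(X_n>\epsilon)\le(n+1)\,\Prob(|\xi_0|>e^{\epsilon n})\to0 .
$$
Under \eqref{E:moment}, $\sum_j\Prob(|\xi_j|>e^{\epsilon j})<\infty$. By the Borel--Cantelli lemma, $\sup_j|\xi_j|e^{-\epsilon j}$ is then almost surely finite, and so $\limsup_nX_n\le\epsilon$.
\end{proof}

\section{Zeros of polynomials}

For a non-zero $p_n\in\mathcal P_n$, the normalized counting measure of the zeros is
$$
Z_{p_n}=\frac1n\sum_{p_n(z)=0}\delta_z=\frac1{2\pi}\Delta\Big(\frac1n\log|p_n|\Big),
$$
with zeros repeated according to multiplicity. We put $Z_{p_n}=0$ if $p_n\equiv0$. These measures have mass at most one. If they converge as distributions to a probability measure, they therefore converge weakly (against bounded continuous functions), and $\deg p_n/n\to1$. In particular, normalizing by $\deg p_n$ in place of $n$ would not change our results.

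\begin{theorem}\label{T:criterion}
Let $p_n\in\mathcal P_n$, where $n$ runs through an infinite subset of $\N$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item $\limsup_n\frac1n\log\|p_n\|_K\le0$;
\item $\liminf_n\frac1n\log\|p_n\|_{B(a,r)}\ge\log^+\big(r/c(K)\big)$ for every rational disc $B(a,r)$.
\end{enumerate}
Then $\frac1n\log|p_n|\to V_K$ in $L^1_{loc}(\C)$, and $Z_{p_n}\to\mu_K$ weakly.
\end{theorem}

\begin{proof}
Let $u_n=\frac1n\log|p_n|$. By (i) and \eqref{E:BW}, $u_n\le V_K+o(1)$ uniformly. By (ii) and Theorem \ref{T:compact}, every subsequence has a further subsequence converging in $L^1_{loc}$ to a subharmonic function $u\le V_K$ with
\begin{equation}\label{E:limit}
\sup_{B(a,r)}u\ge\log^+\big(r/c(K)\big)\qquad\text{for every rational disc }B(a,r).
\end{equation}
It suffices to show that $u=V_K$; the claim about zeros then follows by applying $\frac1{2\pi}\Delta$.

\emph{Small discs.} Shrinking rational discs to a point, \eqref{E:limit} and upper semicontinuity give $u\ge0$ everywhere. Since $u\le V_K=0$ on $\tilde K$, we have $u=V_K$ there.

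\emph{Large discs.} The function $v=u-V_K\le0$ is subharmonic on $\C\setminus\tilde K$. The maximum of $u$ on $B(0,r)$ is attained on the boundary, so \eqref{E:limit} and (a) give $\limsup_{z\to\infty}v(z)=0$. Being bounded above, $v$ has a removable singularity at $\infty$, and its subharmonic extension has $v(\infty)=0$. The maximum principle on the connected set $(\C\cup\{\infty\})\setminus\tilde K$ gives $v\equiv0$.
\end{proof}

\section{Convergence in probability}

It remains to verify hypothesis (ii) for $H_n$. Let $x\ne y$ be two points in the support of the law of $\xi_0$, and put $\eta=|x-y|/4$. The open discs of radius $\eta$ about $x$ and $y$ both have positive probability, and any open disc of radius $\eta$ misses one of them. Hence there is a $\rho\in(0,1)$ such that
\begin{equation}\label{E:nondeg}
\Prob(|\xi_0+w|<\eta)\le\rho\qquad\text{for all } w\in\C .
\end{equation}
We fix $\eta$ and $\rho$ from now on.

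\begin{lemma}\label{L:cond}
Let $J\subset\{0,\dots,n\}$. For $j\in J$, let $Y_j$ be a linear combination of $\xi_{j+1},\dots,\xi_n$ with deterministic coefficients. Then
$$
\Prob\big(|\xi_j+Y_j|<\eta\text{ for all }j\in J\big)\le\rho^{|J|}.
$$
\end{lemma}

\begin{proof}
Let $j$ be the least element of $J$, and condition on $\xi_{j+1},\dots,\xi_n$. This determines $Y_j$ and all the events indexed by $J\setminus\{j\}$. By \eqref{E:nondeg}, the remaining event has conditional probability at most $\rho$. Now use induction on $|J|$.
\end{proof}

\begin{theorem}\label{T:lower}
For any non-degenerate i.i.d.\ coefficients and any disc $B=B(a,r)$,
$$
\liminf_{n\to\infty}\frac1n\log\|H_n\|_B\ge\log^+\big(r/c(K)\big)\qquad\text{almost surely.}
$$
\end{theorem}

\begin{proof}
Since $\deg q_k=k$, the coefficient of $(z-a)^j$ in $H_n$ is $\gamma_j(\xi_j+Y_{n,j})$, where $Y_{n,j}$ is a linear combination of $\xi_{j+1},\dots,\xi_n$. Fix $s>c(K)$. By Cauchy's estimates and \eqref{E:gamma},
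$$
\|H_n\|_B\ge b\,(r/s)^j\,|\xi_j+Y_{n,j}|\qquad(0\le j\le n).
$$
Apply Lemma \ref{L:cond} to the indices $j\le\sqrt n$, and again to the indices $j\ge n-\sqrt n$. As $\sum_n\rho^{\sqrt n}<\infty$, almost surely for all large $n$ each of the two ranges contains a $j$ with $|\xi_j+Y_{n,j}|\ge\eta$. The first range gives $\frac1n\log\|H_n\|_B\ge-o(1)$, and the second gives $\frac1n\log\|H_n\|_B\ge\log(r/s)-o(1)$. Let $s$ decrease to $c(K)$ along a sequence.
\end{proof}

We can now prove the theorem of Bloom and Dauvergne, along with Dauvergne's almost sure version of it.

\begin{theorem}\label{T:main}
Let $K\subset\C$ be a regular compact set, and let $q_j$ be the orthonormal polynomials of a measure on $K$ with the Bernstein--Markov property. Let $H_n=\sum_{j=0}^n\xi_jq_j$, where the $\xi_j$ are non-degenerate i.i.d.\ complex random variables.

If $\Prob(|\xi_0|>e^t)=o(1/t)$, then $Z_{H_n}\to\mu_K$ weakly in probability. If $\E\log(1+|\xi_0|)<\infty$, then the convergence is almost sure.
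\end{theorem}

\begin{proof}
There are countably many rational discs, so by Theorem \ref{T:lower} the sequence $H_n$ almost surely satisfies hypothesis (ii) of Theorem \ref{T:criterion}. By Lemma \ref{L:upper}, it satisfies hypothesis (i) along any subsequence on which $X_n\to0$. Hence $Z_{H_n}\to\mu_K$ almost surely along every subsequence on which $X_n\to0$ almost surely.

Under \eqref{E:moment}, the whole sequence has this property. Under \eqref{E:tail}, $X_n\to0$ in probability, so every subsequence has a further subsequence with this property. Thus $Z_{H_n}\to\mu_K$ in probability.
\end{proof}

This completes the proof of the main theorem. We next show that \eqref{E:tail} cannot be weakened. As in \cite[Theorem 5.6]{BD}, the reason is that a single term may dominate the sum. We locate such a term by the argument of Borel's growth lemma.

\begin{theorem}\label{T:sharp}
If \eqref{E:tail} fails and $H_n=\sum_{j=0}^n\xi_jz^j$, then $Z_{H_n}$ does not converge in probability to the uniform measure on the unit circle.
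\end{theorem}

\begin{proof}
Let $T(x)=\Prob(|\xi_0|>e^x)$, and choose $\kappa>0$ with $\limsup_{x\to\infty}xT(x)>2\kappa$. Then $T>0$ everywhere. We claim that
\begin{equation}\label{E:borel}
T\big(x+\kappa/T(x)\big)\ge T(x)/2\qquad\text{for arbitrarily large }x .
\end{equation}
If not, start from a large $x_0$ and put $x_{k+1}=x_k+\kappa/T(x_k)$. The increments at least double at each step, so $x_k\to\infty$ and $x_{k+1}\le x_0+2\kappa/T(x_k)$. Then $xT(x)\le x_0T(x_k)+2\kappa$ on $[x_k,x_{k+1}]$, contrary to the choice of $\kappa$.

Take a large $x$ satisfying \eqref{E:borel}, and let $n=\lfloor1/T(x)\rfloor$. The probability that one of $|\xi_0|,\dots,|\xi_n|$ exceeds $e^{x+\kappa n}$ while the others are at most $e^x$ is
$$
(n+1)\,T(x+\kappa n)\,(1-T(x))^n\ge\tfrac12(1-1/n)^n\ge\tfrac18 .
$$
On this event and on the annulus $e^{-\kappa/2}<|z|<e^{\kappa/2}$, the other terms of $H_n(z)$ sum to at most $ne^{-\kappa n/2}<1$ times the distinguished term in modulus. So for infinitely many $n$, with probability at least $1/8$, $H_n$ has no zeros in this annulus.
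\end{proof}

\section{Almost sure convergence}

In this section we consider
$$
G_n(z)=\sum_{k=0}^n\xi_kf_{n,k}z^k
$$
for a deterministic array $f_{n,k}$. Let $V:\C\to\mathbb R$ be continuous and subharmonic, with $V(z)-\log|z|$ bounded near $\infty$, so that $\frac1{2\pi}\Delta V$ is a probability measure. We assume the following.
\begin{enumerate}[label=(\roman*)]
\item $\frac1n\log\sum_{k=0}^n|f_{n,k}z^k|\to V(z)$ locally uniformly.
\item For every $a$ in a dense subset of $\C$ and every $\epsilon>0$,
$$
\frac1{\log n}\,\#\big\{k\le n:|f_{n,k}a^k|\ge e^{n(V(a)-\epsilon)}\big\}\to\infty .
$$
\end{enumerate}
In \cite[Theorem 6.5]{BD}, the set in (ii) is required to have at least $n^{2/3+\delta}$ elements for almost every $a$, with $\delta=\delta(a,\epsilon)>0$.

Here and in the next section, small discs suffice to identify the limit.

\begin{lemma}\label{L:small}
Let $V$ be continuous on $\C^d$, and let $u_n$ be subharmonic with $u_n\le V+o(1)$ locally uniformly. Suppose that $\liminf_n\sup_{B(a,r)}u_n\ge V(a)$ for all $a$ in a dense set and all rational $r>0$. Then $u_n\to V$ in $L^1_{loc}$.
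\end{lemma}

\begin{proof}
By Theorem \ref{T:compact}, every subsequence has a further subsequence converging to a subharmonic $u\le V$ with $\sup_{B(a,r)}u\ge V(a)$ for all such $a$ and $r$. Letting $a\to z$ and $r\to0$ gives $u(z)\ge V(z)$.
\end{proof}

We will apply Lemma \ref{L:cond} with each $Y_j$ depending only on the variables indexed outside $J$. This case is covered by relabelling so that $J$ comes first. The interpolation step in the next proof is a crude form of Tur\'an's inequality for power sums \cite{T}.

\begin{theorem}\label{T:array}
Assume (i) and (ii). Then $Z_{G_n}\to\frac1{2\pi}\Delta V$ weakly, almost surely under \eqref{E:moment} and in probability under \eqref{E:tail}.
\end{theorem}

\begin{proof}
By (i), $\frac1n\log|G_n|\le V+X_n+o(1)$ locally uniformly. We show that for $a$ as in (ii), $B=B(a,r)$ and $\epsilon>0$,
\begin{equation}\label{E:array}
\liminf_{n\to\infty}\frac1n\log\|G_n\|_B\ge V(a)-\epsilon\qquad\text{almost surely.}
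\end{equation}
Using countably many $a$, $r$ and $\epsilon$, the theorem then follows as Theorem \ref{T:main} did, with Lemma \ref{L:small} in place of Theorem \ref{T:criterion}.

Let $m=\lceil2\log n/\log(1/\rho)\rceil$. For large $n$, choose a set $J$ of $m$ indices from the set in (ii). Put $\zeta=e^{i/n}$, so that $|\zeta^k-\zeta^l|\ge1/(2n)$ for $0\le k<l\le n$. For $k\in J$, write
$$
\prod_{l\in J\setminus\{k\}}\frac{w-\zeta^l}{\zeta^k-\zeta^l}=\sum_{s<m}b_{k,s}w^s,\qquad\text{so that}\quad\sum_{s<m}|b_{k,s}|\le(4n)^m .
$$
This polynomial equals $1$ at $\zeta^k$ and vanishes at $\zeta^l$ for the other $l\in J$. Therefore
$$
\sum_{s<m}b_{k,s}G_n(\zeta^sa)=f_{n,k}a^k(\xi_k+Y_k),
$$
where $Y_k$ is a linear combination of the $\xi_l$ with $l\notin J$. For large $n$ the points $\zeta^sa$, $0\le s<m$, lie in $B$, and so
$$
\|G_n\|_B\ge(4n)^{-m}e^{n(V(a)-\epsilon)}\max_{k\in J}|\xi_k+Y_k| .
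$$
By Lemma \ref{L:cond}, the maximum is below $\eta$ with probability at most $\rho^m\le n^{-2}$. Since $(4n)^m=e^{o(n)}$, the Borel--Cantelli lemma gives \eqref{E:array}.
\end{proof}

\section{Multivariable case}\label{S:multi}

Let $K\subset\C^d$ be compact, define $V_K$ by \eqref{E:VK} using total degree, and assume that $V_K$ is finite and continuous. Inequality \eqref{E:BW} remains valid. Let $\tau$ be a finite measure on $K$ satisfying \eqref{E:BM}. Let $q_\alpha$ be polynomials, indexed by multi-indices, such that $\{q_\alpha:|\alpha|\le n\}$ is an orthonormal basis of $\mathcal P_n$ in $L^2(\tau)$ for each $n$. For non-degenerate i.i.d.\ $\xi_\alpha$, put
$$
H_n=\sum_{|\alpha|\le n}\xi_\alpha q_\alpha,\qquad Z_{H_n}=dd^c\Big(\frac1n\log|H_n|\Big),\qquad dd^c=\frac i\pi\partial\bar\partial .
$$

The lower bound now comes from the Taylor coefficients of $H_n/g$, where $g$ is nearly extremal in \eqref{E:VK}. In place of triangularity we select a maximal minor, as in the proof of Auerbach's lemma.

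\begin{lemma}\label{L:multi}
For every ball $B$ with centre $a$, almost surely $\liminf_n\frac1n\log\|H_n\|_B\ge V_K(a)$.
\end{lemma}

\begin{proof}
Fix $v<V_K(a)$. Choose a polynomial $p$ of degree $k\ge1$ with $\|p\|_K\le1$ and $|p(a)|>e^{kv}$. Choose $r>0$ so that the disc $\{a+te_1:|t|\le r\}$ lies in $B$ and $|p|\ge e^{kv}$ on it, where $e_1=(1,0,\dots,0)$. Put $m=\lceil\sqrt n\rceil$ and $g=p^{\lfloor(n-m)/k\rfloor}$. Implied constants below are deterministic and independent of $n$.

For $0\le i<m$ and $f\in\mathcal P_n$, let $\Lambda_if$ be the coefficient of $t^i$ in the Taylor series of $(f/g)(a+te_1)$. By Cauchy's estimates,
\begin{equation}\label{E:Lambda}
|\Lambda_if|\le e^{-nv+O(\sqrt n)}\|f\|_B .
\end{equation}
For $0\le l<m$, the polynomials $f_l=(z_1-a_1)^lg\in\mathcal P_n$ satisfy $\Lambda_if_l=\delta_{il}$ and $\|f_l\|_{L^2(\tau)}\le e^{O(\sqrt n)}$. So the matrix $A=(\Lambda_iq_\alpha)_{i,\alpha}$, which has $m$ rows and $O(n^d)$ columns, has the right inverse $F=(\langle f_l,q_\alpha\rangle)_{\alpha,l}$, with entries of modulus at most $e^{O(\sqrt n)}$.

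In particular $A$ has rank $m$. Choose a set $J$ of $m$ columns for which the square submatrix $A_J$ has the largest determinant in modulus. By Cramer's rule, the entries of $A_J^{-1}A$ have modulus at most one. Hence those of $A_J^{-1}=(A_J^{-1}A)F$ have modulus at most $e^{O(\sqrt n)}$.

Let $\xi=(\xi_\alpha)_{|\alpha|\le n}$, so that $A\xi=(\Lambda_iH_n)_i$. The coordinates of $A_J^{-1}A\xi$ are $\xi_\alpha+Y_\alpha$ for $\alpha\in J$, where $Y_\alpha$ is a linear combination of the $\xi_\beta$ with $\beta\notin J$. Thus \eqref{E:Lambda} gives
$$
\max_{\alpha\in J}|\xi_\alpha+Y_\alpha|\le e^{-nv+O(\sqrt n)}\|H_n\|_B .
$$
By Lemma \ref{L:cond} and the Borel--Cantelli lemma, the left side is almost surely at least $\eta$ for all large $n$. Let $v$ increase to $V_K(a)$ along a sequence.
\end{proof}

\begin{theorem}\label{T:multi}
If $\Prob(|\xi_0|>e^t)=o(t^{-d})$, then $\frac1n\log|H_n|\to V_K$ in $L^1_{loc}(\C^d)$ in probability, and every subsequence has a further subsequence along which $Z_{H_n}\to dd^cV_K$ almost surely as currents. If $\E[\log(1+|\xi_0|)]^d<\infty$, then both limits hold almost surely along the whole sequence.
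\end{theorem}

\begin{proof}
Put $X_n=\frac1n\log^+\max_{|\alpha|\le n}|\xi_\alpha|$. By \eqref{E:BW} and \eqref{E:BM}, $\frac1n\log|H_n|\le V_K+X_n+o(1)$ uniformly. Fix $\epsilon>0$. Under the first hypothesis,
$$
\Prob(X_n>\epsilon)\le(n+1)^d\,\Prob(|\xi_0|>e^{\epsilon n})\to0 ,
$$
so $X_n\to0$ in probability. Under the second,
$$
\sum_\alpha\Prob(|\xi_\alpha|>e^{\epsilon|\alpha|})\le\sum_{j\ge0}(j+1)^{d-1}\,\Prob(|\xi_0|>e^{\epsilon j})<\infty ,
$$
so $X_n\to0$ almost surely, as in Lemma \ref{L:upper}. Apply Lemma \ref{L:multi} to all rational balls. Lemma \ref{L:small} then shows that $\frac1n\log|H_n|\to V_K$ in $L^1_{loc}$ almost surely along every subsequence on which $X_n\to0$ almost surely. All the claims follow, since $dd^c$ is continuous from $L^1_{loc}$ to currents.
\end{proof}

\end{document}
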